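\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Mc}{M_{\mathrm c}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\title[The centered maximal operator on radial functions]{The norm of the centered Hardy--Littlewood maximal operator on radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the centered Hardy--Littlewood maximal operator over Euclidean balls has norm exactly $p/(p-1)$ on the radial functions in $L^p(\R^d)$, for every $d\ge3$ and every $1<p<\infty$. For $p\ge2$, Stein's spherical maximal operator has the same norm on radial functions. This extends Madrid's theorem for the real line to higher dimensions, where the inequality with constant $p/(p-1)$ is known to fail for general functions.
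\end{abstract}
\maketitle

\section{Introduction}

\subsection{The centered maximal inequality in higher dimensions}
Let $\nu$ be a rotation-invariant probability measure on $\R^d$ with no atom at the origin, and put
\[
 M_\nu f(x)=\sup_{r>0}\int_{\R^d}|f(x+ry)|\,d\nu(y).
\]
The uniform measure on the unit ball gives the centered Hardy--Littlewood maximal operator $\Mc$. The uniform measure on the unit sphere gives the spherical maximal operator $S_*$. For $1<p<\infty$ we write $p'=p/(p-1)$ and
\[
 \norm{M_\nu}_{p,\rad}=\sup\left\{\frac{\norm{M_\nu f}_p}{\norm f_p}:\ 0\ne f\in L^p(\R^d),\ f\text{ radial}\right\}.
\]

Madrid \cite{Mad} proved that $\Mc$ has norm $p'$ on $L^p(\R)$. The literal extension to $\R^d$ is false: Ciccone, Hormozi, Madrid, Niksi\'nski, and Wr\'obel \cite[Proposition~1.5]{CHMNW} showed that the norm exceeds $p'$ whenever $d\ge2$. We show that, for $d\ge3$, the one-dimensional constant is nevertheless the exact one for radial functions.

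On the line the upper bound is classical, and the work lies in proving sharpness. Here the situation is reversed. The lower bound is an adaptation of Madrid's construction, and the new part is the upper bound.

\subsection{Main results}
The first theorem covers all exponents and requires no monotonicity of the radial profile.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $1<p<\infty$. Every radial $f\in L^p(\R^d)$ satisfies
\[
 \norm{\Mc f}_p\le\frac p{p-1}\norm f_p,
\]
and the constant cannot be lowered. That is, $\norm{\Mc}_{p,\rad}=p'$.
\end{theorem}

For $p\ge2$ the same constant works for the pointwise larger spherical operator.

\begin{theorem}\label{thm:sphere}
Let $d\ge3$ and $2\le p<\infty$. Then $\norm{S_*}_{p,\rad}=p'$.
\end{theorem}

\begin{corollary}\label{cor:kernels}
Let $d\ge3$. The identity $\norm{M_\nu}_{p,\rad}=p'$ holds for every $\nu$ if $2\le p<\infty$. It holds for all $1<p<\infty$ if $\nu$ has a radially nonincreasing density.
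\end{corollary}

Theorem~\ref{thm:main} is also true for $d=1$: take two distant mirror images of the examples in \cite{Mad}. For $d=2$ we prove only the lower bound, and the upper bound remains open.

\subsection{Historical background}
Stein \cite{Stein} proved that, for $d\ge3$, the operator $S_*$ is bounded on $L^p(\R^d)$ exactly when $p>d/(d-1)$. Together with the method of rotations, this gives bounds for $\Mc$ that do not depend on $d$; see Stein and Str\"omberg \cite{SS}. The action of $S_*$ on radial functions was studied by Leckband \cite{Leck} and by Seeger, Wainger, and Wright \cite{SWW}, whose concern is the range of exponents.

For $\Mc$ on radial functions, Men\'arguez and Soria \cite{MS} obtained the weak-type $(1,1)$ constant $4$. Aldaz and P\'erez L\'azaro \cite{APL} found the optimal weak-type constant $1$ for radially decreasing functions. The resulting $L^p$ constants are $8(p')^{1/p}$ and $2(p')^{1/p}$, respectively, and both exceed $p'$; see \cite[Section~1.1]{CW}.

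Ciccone and Wr\'obel \cite{CW} proved that the unrestricted norms of the Gaussian, ball, and spherical maximal operators have a common limit as $d\to\infty$. This limit is $p'$ by \cite[Corollary~1.4]{CHMNW}. They also asked, in the Question in the introduction of \cite{CW}, whether the corresponding radial norms tend to $1$. The lower bound in Proposition~\ref{prop:lower} already rules this out, and the results above give exact values in each dimension $d\ge3$.

\subsection{One-sided averages and their remainders}
A centered interval consists of two equal halves, each controlled by a one-sided maximal function. A ball centered at $x\in\R^d$ can be cut in a similar way by the sphere $\{|y|=|x|\}$. The outer part, however, has more than half of the volume. In addition, the inner part need not be a mixture of one-sided radial averages.

We compensate by using one-sided averages with power weights, and by exploiting the boundary term in the rising-sun identity on a half-line. This term is a gain for the outward maximal function.

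For $p\le2$, the gain pays exactly for an enlargement of the inward maximal function. The ball average is then bounded pointwise by the arithmetic mean of the two operators. For $p\ge2$, we reduce to spheres in $\R^3$. Those of radius at most $2|x|$ are controlled by one-sided averages, and a nonlinear form of the gain pays for the larger ones.

The tools have classical sources: Riesz's rising-sun lemma \cite{Riesz}, Halperin's level function \cite{Halperin}, and the method of rotations \cite{SS}. The pointwise inequalities \eqref{eq:young} and \eqref{eq:pointwise} are of the kind associated with Az\'ema--Yor martingales \cite{AY} and with pathwise proofs of Doob's inequality \cite{ABPST}.

Section~\ref{sec:onesided} contains the one-sided identities. Sections~\ref{sec:small} and~\ref{sec:large} prove the upper bounds for $p\le2$ and $p\ge2$, and Section~\ref{sec:lower} proves the lower bound. These are combined in Section~\ref{sec:proof}. The last section discusses what remains open.

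\subsection{Notation and conventions}
We abbreviate $q=p'$ and write $v_d$ for the volume of the unit ball. A radial function is identified with its profile on $(0,\infty)$. For $x\ne0$ and $d\ge2$, the law of $|x+ry|$ under $\nu$ is absolutely continuous and varies continuously with $(x,r)$ in total variation. Maximal functions of radial functions are therefore measurable and do not depend on the representative. By monotone convergence, it suffices to prove the upper bounds for bounded profiles $f\ge0$ with compact support in $(0,\infty)$. We assume this in Sections~\ref{sec:small} and~\ref{sec:large}.

\section{The one-sided identities}\label{sec:onesided}

Let $b\ge0$, and let $m$ be a measure on $(b,\infty)$ that has a positive continuous density and is finite on bounded sets. For a bounded function $F\ge0$ with bounded support, set
\[
 M_+F(x)=\sup_{t>x}\frac1{m((x,t))}\int_x^tF\,dm,\qquad
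 M_-F(x)=\sup_{b\le t<x}\frac1{m((t,x))}\int_t^xF\,dm.
\]
Note that $M_+F(x)$ does not depend on the choice of $b<x$.

\begin{lemma}\label{lem:sun}
Let $\lambda>0$ and $\Gamma(t)=\int_b^t(F-\lambda)\,dm$. Then
\begin{equation}\label{eq:sunplus}
 \int_{\{M_+F>\lambda\}}(\lambda-F)\,dm=-\max_{t\ge b}\Gamma(t)\le0.
\end{equation}
If $m$ has infinite mass, $E\ge0$, and $O=\{M_-F>\lambda\}\cup\{\Gamma>-E\}$, then
\begin{equation}\label{eq:sunminus}
 \int_O(\lambda-F)\,dm=E.
\end{equation}
\end{lemma}

\begin{proof}
The set $\{M_+F>\lambda\}$ is the bounded open set on which $\Gamma(x)<\max_{t\ge x}\Gamma(t)$. The right-hand side is constant on each component $(u,v)$. Hence $\Gamma(u)=\Gamma(v)$ if $u>b$, while $\Gamma(v)=\max\Gamma$ if $u=b$. If no component starts at $b$, then $\max\Gamma=\Gamma(b)=0$. Summing over the components gives \eqref{eq:sunplus}.

Likewise, $O$ is the open set on which $\Gamma(x)>\min\{-E,\min_{[b,x]}\Gamma\}$. It is bounded because $\Gamma\to-\infty$. A component $(u,v)$ has $\Gamma(u)=\Gamma(v)$ if $u>b$, and $\Gamma(v)=-E$ if $u=b$. A component of the second kind exists when $E>0$. This proves \eqref{eq:sunminus}.
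\end{proof}

For numbers $Y,F\ge0$, convexity of the $p$-th power gives
\begin{equation}\label{eq:young}
 Y^p-q^pF^p\le pY^{p-1}(Y-qF)=p^2\int_0^Y\lambda^{p-2}(\lambda-F)\,d\lambda.
\end{equation}
Thus every nonnegative $Y\in L^p(m)$ satisfies
\begin{equation}\label{eq:layer}
 \int Y^p\,dm\le q^p\int F^p\,dm
 +p^2\int_0^\infty\lambda^{p-2}\int_{\{Y>\lambda\}}(\lambda-F)\,dm\,d\lambda.
\end{equation}
In particular, when $m$ has infinite mass, \eqref{eq:sunminus} with $E=0$ gives the classical bound
\begin{equation}\label{eq:minus}
 \norm{M_-F}_{L^p(m)}\le q\norm F_{L^p(m)}.
\end{equation}

\section{Ball averages for \texorpdfstring{$1<p\le2$}{1<p<=2}}\label{sec:small}

\begin{proposition}\label{prop:small}
If $d\ge3$ and $1<p\le2$, then $\norm{\Mc}_{p,\rad}\le p'$.
\end{proposition}

\subsection{An inward and an outward operator}
Let $\mu$ be the measure on $(0,\infty)$ with $\mu((0,s))=s^d$, and put
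\[
 n=\frac{d-1}2,\qquad \alpha=n+1,\qquad \beta=n+\frac56,\qquad
 \chi=\frac{\alpha^2}{\alpha^2-\beta^2}=\frac{9(d+1)^2}{6d+5}.
\]
In this section $dm=s^{-\alpha-\beta}d\mu$, which is a constant multiple of $s^{-11/6}ds$, and $F=s^\beta f$. Define
\begin{align*}
 T_+f(x)&=x^{-\beta}\sup_{t>x}\frac1{m((x,t))}\int_x^tF\,dm,\\
 T_-f(x)&=\max\left\{\sup_{0\le t<x}\frac{\int_t^xf\,d\mu}{x^d-t^d},\
 \sup_{t\ge0}\frac{\int_0^xf\,d\mu+\int_0^tf\,d\mu}{x^d+\chi t^d}\right\}.
\end{align*}
Both operators commute with dilations. The second term in $T_-$ corresponds to an average that runs inward to the origin and then outward again.

\begin{lemma}\label{lem:pair}
For $1<p\le2$,
\[
 \int(T_-f)^p\,d\mu+\int(T_+f)^p\,d\mu\le2q^p\int f^p\,d\mu.
\]
\end{lemma}

\begin{proof}
Set
\[
 E(\lambda)=\max_{t\ge0}\int_0^t(f-\chi\lambda)\,d\mu,\qquad
 \mathcal E=p^2\int_0^\infty\lambda^{p-2}E(\lambda)\,d\lambda.
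\]

\emph{Step 1. The loss in the inward estimate.}
The function $T_-f$ is bounded and is $O(x^{-d})$ at infinity. Its level set $\{T_-f>\lambda\}$ is the set $O$ of Lemma~\ref{lem:sun} for the measure $\mu$, the function $f$, and $E=E(\lambda)$. By \eqref{eq:sunminus} and \eqref{eq:layer},
\begin{equation}\label{eq:loss}
 \int(T_-f)^p\,d\mu\le q^p\int f^p\,d\mu+\mathcal E.
\end{equation}

\emph{Step 2. The gain in the outward estimate.}
Put $\gamma=\alpha-\beta(p-1)\ge\frac16$ and $c=(\alpha/\gamma)^{1/(p-1)}$. Then $F^p\,dm=f^ps^{-\gamma}d\mu$ and $(M_+F)^p\,dm=(T_+f)^ps^{-\gamma}d\mu$. For $b>0$, apply \eqref{eq:sunplus} and \eqref{eq:layer} on $(b,\infty)$, and replace $\lambda$ by $cb^\beta\lambda$. This gives
\[
 \int_b^\infty(T_+f)^ps^{-\gamma}d\mu
 +p^2\int_0^\infty\lambda^{p-2}E_b(\lambda)\,d\lambda
 \le q^p\int_b^\infty f^ps^{-\gamma}d\mu,
\]
where
\[
 E_b(\lambda)=(cb^\beta)^{p-1}\max_{t\ge b}\int_b^t(F-cb^\beta\lambda)\,dm\ge0.
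\]
We integrate this inequality against $\gamma b^{\gamma-1}db$, which removes the weight $s^{-\gamma}$. For every $t>0$, Fubini's theorem gives
\begin{align*}
 \int_0^\infty E_b(\lambda)\gamma b^{\gamma-1}db
 &\ge\int_0^t\int_0^s\gamma c^{p-1}b^{\alpha-1}
       \bigl(s^\beta f(s)-cb^\beta\lambda\bigr)\,db\,dm(s)\\
 &=\int_0^t\Bigl(f-\frac{\alpha c}{\alpha+\beta}\lambda\Bigr)d\mu.
\end{align*}
Since $p-1\le1$, Bernoulli's inequality yields
\[
 c^{-1}=\Bigl(1-\frac\beta\alpha(p-1)\Bigr)^{1/(p-1)}\ge1-\frac\beta\alpha.
\]
Hence $\alpha c/(\alpha+\beta)\le\chi$, and $\int_0^\infty E_b(\lambda)\gamma b^{\gamma-1}db\ge E(\lambda)$. Therefore
\begin{equation}\label{eq:gain}
 \int(T_+f)^p\,d\mu+\mathcal E\le q^p\int f^p\,d\mu.
\end{equation}
In particular, $\mathcal E$ is finite. Adding \eqref{eq:loss} and \eqref{eq:gain} proves the lemma.
\end{proof}

\subsection{The outer part of a ball}
Fix a unit vector $e$ and a radius $r>0$. Let $\Theta(s)$ be the fraction of the sphere $\{|y|=s\}$ lying in $B(e,r)$. The average of $f$ over this ball is
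\[
 r^{-d}\int_0^\infty\Theta f\,d\mu.
\]
We split the integral at $s=1$.

\begin{lemma}\label{lem:outer}
We have $r^{-d}\int_1^\infty\Theta f\,d\mu\le\frac12T_+f(1)$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction to parabolas.}
A unit vector $u$ satisfies $su\in B(e,r)$ exactly when $|u-e|<\ell$, where $\ell^2=(r^2-(s-1)^2)_+/s$. For $\ell\le2$, this cap has area
\begin{equation}\label{eq:cap}
 (d-1)v_{d-1}\int_0^\ell w^{d-2}\Bigl(1-\frac{w^2}4\Bigr)^{(d-3)/2}dw\le v_{d-1}\ell^{d-1},
\end{equation}
because $d\ge3$. The bound remains true for $\ell>2$. Consequently,
\[
 r^{-d}\Theta(s)\,d\mu(s)\le s^n\varphi(s-1)\,ds,\qquad
 \varphi(t)=\frac{v_{d-1}}{v_dr^d}(r^2-t^2)_+^n.
\]
The function $\varphi$ is a probability density on $\R$. It is an average of the probability densities
\[
 P_\rho(t)=\frac3{4\rho^3}(\rho^2-t^2)_+,\qquad 0<\rho\le r.
\]
Indeed, $\varphi=P_r$ when $n=1$, and for $n>1$ we have
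\[
 (r^2-t^2)_+^n=n(n-1)\int_0^{r^2}(r^2-w)^{n-2}(w-t^2)_+\,dw.
\]
It is therefore enough to bound, for each $\rho>0$, the quantity
\[
 \int_1^\infty f(s)s^nP_\rho(s-1)\,ds
 =\int_1^{1+\rho}F(s)\,sP_\rho(s-1)\,s^{-11/6}ds
\]
by $\frac12T_+f(1)$.

\emph{Step 2. A decreasing majorant.}
Write $s=1+\rho u$ with $0<u<1$. Since $u(1-u^2)\le2/(3\sqrt3)<25/64$,
\[
 sP_\rho(s-1)\le\frac3{4\rho}\Bigl(1-u^2+\frac{25}{64}\rho\Bigr).
\]
The right-hand side decreases in $s$, so it is a positive mixture of indicators of intervals $(1,t)$. The quantity in Step~1 is thus at most $\frac34I\cdot T_+f(1)$, where
\[
 I=\int_0^1\frac{1-u^2}{(1+\rho u)^{11/6}}\,du+\frac{15}{32}\bigl(1-(1+\rho)^{-5/6}\bigr).
\]
Let $\Psi(z)=1-(1+z)^{-11/6}$. The function $\Psi(z)/z=\int_0^1\Psi'(tz)\,dt$ is convex. The probability density $4u(1-u^2)$ on $[0,1]$ has mean $8/15$, so Jensen's inequality gives
\[
 \int_0^1(1-u^2)\Psi(\rho u)\,du\ge\frac{15}{32}\Psi\Bigl(\frac{8\rho}{15}\Bigr)
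 \ge\frac{15}{32}\bigl(1-(1+\rho)^{-5/6}\bigr).
\]
The last step uses Bernoulli's inequality in the form $(1+8\rho/15)^{11/5}\ge1+\rho$. Hence $I\le\int_0^1(1-u^2)\,du=\frac23$, as required.
\end{proof}

\subsection{The inner part of a ball}

\begin{lemma}\label{lem:inner}
We have $r^{-d}\int_0^1\Theta f\,d\mu\le\frac12T_-f(1)$.
\end{lemma}

\begin{proof}
If $r^d\ge2$, this follows from $\Theta\le1$. Two ranges of radii remain.

\emph{Step 1. Radii $r\le1$.}
The function $\Theta^\flat(s)=\sup_{u\le s}\Theta(u)$ is nondecreasing, so
\[
 \int_0^1\Theta f\,d\mu\le T_-f(1)\int_0^1\Theta^\flat\,d\mu.
\]
The last integral equals $|V|/v_d$, where $V$ is the set of points $y$ in the unit ball for which the segment $[0,y]$ meets $B(e,r)$. We must show that $|V|\le\frac12|B(e,r)|$.

Write $r=\sin\theta$ with $0<\theta\le\pi/2$, and set $c_d=(d-1)v_{d-1}/d$. The set $V$ is the sector of half-angle $\theta$ in the unit ball, with the cone joining the origin to the visible cap of $\partial B(e,r)$ removed. The sector has volume $c_d\int_0^\theta\sin^{d-2}\psi\,d\psi$.

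The visible cap consists of the points $e+rw$ for which the unit vector $w$ makes an angle $\psi\le\frac\pi2-\theta$ with $-e$. The tangent plane at such a point has distance $\cos\psi-r$ from the origin. The removed cone therefore has volume
\[
 c_dr^{d-1}\int_0^{\pi/2-\theta}(\cos\psi-r)\sin^{d-2}\psi\,d\psi.
\]
Since $\frac12|B(e,r)|=c_dr^d\int_0^{\pi/2}\sin^{d-2}\psi\,d\psi$, we obtain $\frac12|B(e,r)|-|V|=c_dr^{d-1}D(r)$, where
\[
 D(r)=r\int_0^r(1-u^2)^{n-1}du+\frac{(1-r^2)^n}{2n}
      -\int_0^1\frac{u^{d-2}}{\sqrt{1-r^2u^2}}\,du.
\]
We have $D(0)=D(1)=0$, and
\[
 \frac{D'(r)}r=\frac1r\int_0^r(1-u^2)^{n-1}du-\int_0^1\frac{u^d}{(1-r^2u^2)^{3/2}}\,du
\]
is decreasing on $(0,1)$. Thus $D$ first increases and then decreases, and so $D\ge0$.

\emph{Step 2. Radii $1<r<2^{1/d}$.}
Now $\Theta$ is nonincreasing and equals $1$ near the origin. Hence $g=(2\Theta-1)_+$ is an average of indicators of intervals $(0,t)$. Since $2\Theta\le1+g$, the second term in the definition of $T_-$ gives
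\[
 2\int_0^1\Theta f\,d\mu\le\Bigl(1+\chi\int g\,d\mu\Bigr)T_-f(1).
\]
It remains to check that $\chi\int g\,d\mu\le r^d-1$.

The number $g(s)$ is the fraction of the sphere $\{|y|=s\}$ lying in the lens $B(e,r)\cap B(-e,r)$. Let $y_1=y\cdot e$ and $y'=y-y_1e$. On the lens we have $|y_1|<r-1$ and
\[
 |y'|^2<r^2-1-2|y_1|-y_1^2\le(r^2-1)\Bigl(1-\frac{y_1^2}{(r-1)^2}\Bigr).
\]
Comparison with this ellipsoid gives $\int g\,d\mu\le(r-1)(r^2-1)^n$. It therefore suffices to prove
\[
 \chi(r^2-1)^n\le1+r+\cdots+r^{d-1}.
\]
For $d\ge4$, we have $\chi\le2d$ and $(r^2-1)^n\le\sqrt2-1<\frac12$. For $d=3$, we have $\chi=144/23<6.27$. The increasing function $(r^2-1)/(1+r+r^2)$ is less than $0.153$ at $r=2^{1/3}$, and $6.27\cdot0.153<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Lemmas~\ref{lem:outer} and~\ref{lem:inner}, together with dilation invariance, give
\[
 \Mc f\le\tfrac12(T_-f+T_+f).
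\]
The result follows from convexity of the $p$-th power and Lemma~\ref{lem:pair}.
\end{proof}

\section{Spherical averages in three dimensions}\label{sec:large}

\begin{proposition}\label{prop:large}
If $d=3$ and $2\le p<\infty$, then $\norm{S_*}_{p,\rad}\le p'$.
\end{proposition}

In this section we put
\[
 \omega=2-q=\frac{p-2}{p-1}\in[0,1),\qquad dm=s^\omega ds\quad\text{on }(0,\infty),\qquad F=s^{q-1}f.
\]
Then $F\,dm=fs\,ds$ and $F^p\,dm=f^ps^2\,ds$.

\subsection{The outward estimate with a remainder}
The next lemma improves the sharp bound for $M_+$ by means of an arbitrary nonincreasing threshold.

\begin{lemma}\label{lem:threshold}
Let $p\ge2$, and let $y\ge0$ be a bounded nonincreasing function with bounded support. Then
\[
 \int\Bigl((M_+F)^p-\tfrac{22}5y^2\Bigr)_+dm\le\int\bigl((qF)^{p/2}-y\bigr)_+^2\,dm.
\]
\end{lemma}

\begin{proof}
Let $\Xi(a)=((qa)^{p/2}-1)_+^2$, which is a convex $C^1$ function of $a\ge0$. We shall construct a nondecreasing $\psi\ge0$ on $(0,\infty)$, with limit $\psi(\infty)=p^2$, such that
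\begin{equation}\label{eq:pointwise}
 \Bigl(Y^p-\tfrac{22}5\Bigr)_+\le\Xi(a)+\int_0^Y\lambda^{p-2}\psi(\lambda)(\lambda-a)\,d\lambda
 \qquad\text{for all }Y,a\ge0.
\end{equation}

\emph{Step 1. The weight.}
Put $\kappa=1-2/p$, so that $0\le\kappa\le\omega$. For $z\ge1$, let
\[
 a_z=\frac{z^{2/p}}q,\qquad Y_z=z^{2/p}\Bigl(1+\frac4{3pz}\Bigr).
\]
The derivative $\frac d{dz}Y_z=\frac2pz^{2/p-1}(1-\frac{2\kappa}{3z})$ is positive. Define $\psi=0$ on $(0,Y_1)$, and
\[
 \psi(Y_z)=p^2\Bigl(1-\frac\omega{2z}\Bigr)\Bigl(1-\frac{2\kappa}{3z}\Bigr)^{-1}\Bigl(1+\frac4{3pz}\Bigr)^{2-p}.
\]
To check monotonicity, let $\varepsilon=1/z\le1$ and $u=\kappa\varepsilon\le1$. Then $4\varepsilon/p=2(\varepsilon-u)\le2-2u$, and
\begin{align*}
 \frac d{d\varepsilon}\log\psi(Y_{1/\varepsilon})
 &=-\frac\omega{2-\omega\varepsilon}+\frac{2\kappa}{3-2u}-\frac{4\kappa}{3+4\varepsilon/p}\\
 &\le\kappa\Bigl(\frac1{(3-2u)(2-u)}-\frac4{5-2u}\Bigr)\le0.
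\end{align*}
Thus $\psi$ is nondecreasing. Moreover,
\begin{equation}\label{eq:critical}
 \int_0^{Y_z}\lambda^{p-2}\psi(\lambda)\,d\lambda=\Xi'(a_z)=pq(z-1)z^{1-2/p},
\end{equation}
because both sides vanish at $z=1$ and have derivative $pz^{-2/p}(2z-\omega)$.

\emph{Step 2. The pointwise inequality.}
If $Y\le Y_1$, then $Y^p\le e^{4/3}<22/5$ and \eqref{eq:pointwise} is trivial. Let $Y=Y_z$. The right-hand side of \eqref{eq:pointwise} is convex in $a$, and by \eqref{eq:critical} it is smallest at $a=a_z$. Call this minimum $\Phi(z)$. Then $\Phi(1)=0$, and another use of \eqref{eq:critical} gives
\[
 \Phi'(z)=pz^{-2/p}(2z-\omega)(Y_z-a_z)=(2z-\omega)\Bigl(1+\frac4{3z}\Bigr).
\]
Hence $\Phi\ge0$. Since $\omega\le1$, we also have
\[
 \Phi(z)\ge z^2+\tfrac53z-\tfrac83-\tfrac43\log z.
\]
On the other hand, the exponential series and the bound $e^{4/3}-1-\frac43-\frac89<1$ give
\[
 Y_z^p\le z^2e^{4/(3z)}\le z^2+\tfrac43z+\tfrac89+\tfrac1z.
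\]
It follows that
\[
 Y_z^p-\Phi(z)\le\frac{32}9-\frac z3+\frac43\log z+\frac1z.
\]
The last expression has derivative $-(z-1)(z-3)/(3z^2)$. Its maximum on $[1,\infty)$ is therefore $\frac{26}9+\frac43\log3<4.36$. This proves \eqref{eq:pointwise}.

\emph{Step 3. Integration.}
Let $\eta=y^{2/p}$. Rescaling \eqref{eq:pointwise} where $\eta>0$, and using \eqref{eq:young} where $\eta=0$, we obtain
\[
 \Bigl((M_+F)^p-\tfrac{22}5y^2\Bigr)_+-\bigl((qF)^{p/2}-y\bigr)_+^2
 \le\int_0^{M_+F}\lambda^{p-2}\psi(\lambda/\eta)(\lambda-F)\,d\lambda.
\]
For fixed $\lambda$, the function $x\mapsto\psi(\lambda/\eta(x))$ is bounded and nondecreasing. Up to a null set, it is thus a positive mixture of indicators of half-lines $(b,\infty)$. Applying \eqref{eq:sunplus} on each half-line gives
\[
 \int_{\{M_+F>\lambda\}}\psi(\lambda/\eta)(\lambda-F)\,dm\le0.
\]
Fubini's theorem completes the proof.
\end{proof}

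\subsection{The level function}
Set $g=F^{p/2}$, and regard $\int_0^tg\,dm$ as a function of $m((0,t))$. Let $\bar g$ be the right derivative of its least concave majorant. This is the level function of $g$. It is nonnegative, nonincreasing, and bounded, and it has bounded support.

We have $\int_0^tg\,dm\le\int_0^t\bar g\,dm$, with equality on a closed contact set containing $0$ and all large $t$. The function $\bar g$ is constant on each complementary interval, and it equals $g$ almost everywhere on the contact set. Hence
\begin{equation}\label{eq:levelone}
 \int g\bar g\,dm=\int\bar g^2\,dm.
\end{equation}
If $0<u<v$ and $u_0$ is the last contact point in $[0,u]$, then $\bar g\le\bar g(u)$ on $(u_0,v)$. Therefore
\begin{equation}\label{eq:leveltwo}
 \int_u^vg\,dm\le\int_{u_0}^v\bar g\,dm\le\int_0^v\min\{\bar g,\bar g(u)\}\,dm.
\end{equation}

Lemma~\ref{lem:threshold} implies
\[
 \int\max\Bigl\{(M_+F)^p,\tfrac{22}5y^2\Bigr\}dm
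 \le\int\Bigl(q^pF^p-2q^{p/2}gy+\tfrac{27}5y^2\Bigr)dm.
\]
Take $y=\frac3{10}\bar g$ and use \eqref{eq:levelone}. We have $\frac{22}5\cdot\frac9{100}>\frac38$. Since $q^p>e$, we also have
\[
 \tfrac35q^{p/2}-\tfrac{27}5\cdot\tfrac9{100}>0.989-0.486>\tfrac12.
\]
Thus
\begin{equation}\label{eq:remainder}
 \int\max\Bigl\{(M_+F)^p,\tfrac38\bar g^2\Bigr\}dm+\frac12\int\bar g^2\,dm\le q^p\int F^p\,dm.
\end{equation}

\subsection{Proof of Proposition \ref{prop:large}}
\begin{proof}
At a point of $\R^3$ at distance $x$ from the origin, the mean of $f$ over the sphere of radius $r$ is
\[
 S_rf(x)=\frac1{2rx}\int_{|x-r|}^{x+r}f(s)s\,ds=\frac1{2rx}\int_{|x-r|}^{x+r}F\,dm.
\]

\emph{Step 1. Radii $r\le2x$.}
We claim that
\begin{equation}\label{eq:near}
 2x^2S_rf(x)^p\le x^\omega\bigl(M_-F(x)^p+M_+F(x)^p\bigr).
\end{equation}
By scaling, assume $x=1$. The intervals $I_-=(|1-r|,1)$ and $I_+=(1,1+r)$ have length at most $r$, and
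\[
 S_rf(1)\le\frac12\sum_\pm\frac{m(I_\pm)}rM_\pm F(1).
\]
By H\"older's inequality, it suffices to show that $\frac12\sum_\pm(m(I_\pm)/r)^q\le1$. The exponent $q\omega=1-(q-1)^2$ lies in $[0,1]$. H\"older's inequality and concavity therefore give
\[
 \frac12\sum_\pm\Bigl(\frac{m(I_\pm)}r\Bigr)^q
 \le\frac1{2r}\int_{|1-r|}^{1+r}s^{q\omega}ds
 \le\frac1{2r}\int_{|1-r|}^{1+r}(1-q\omega+q\omega s)\,ds\le1.
\]
The last step uses $\int_{|1-r|}^{1+r}s\,ds=2r$.

\emph{Step 2. Radii $r>2x$.}
The interval $J=(r-x,r+x)$ lies in $(x,\frac32r)$, and $m(J)\le2xr^\omega$ by concavity. Note that $\omega(p-2)-p=-2-\omega$. H\"older's inequality with exponent $p/2$ gives
\[
 2x^2S_rf(x)^p\le\frac{2x^2m(J)^{p-2}}{(2rx)^p}\Bigl(\int_Jg\,dm\Bigr)^2
 \le\frac1{2r^{2+\omega}}\Bigl(\int_Jg\,dm\Bigr)^2.
\]
Let $\xi$ be the finite measure on $(0,\infty)$ with $\xi((s,\infty))=\bar g(s)^2$. By \eqref{eq:leveltwo} and the Cauchy--Schwarz inequality,
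\begin{align*}
 \Bigl(\int_Jg\,dm\Bigr)^2
 &\le\frac{(3r/2)^{1+\omega}}{1+\omega}\int_0^{3r/2}\min\{\bar g,\bar g(x)\}^2\,dm\\
 &=\frac{(3r/2)^{1+\omega}}{(1+\omega)^2}\int_{(x,\infty)}\min\{t,3r/2\}^{1+\omega}\,d\xi(t).
\end{align*}
Since $r>2x$, we have $\min\{t,3r/2\}^{1+\omega}\le\frac r2\,t^\omega\min\{t/x,3\}$. Consequently,
\begin{equation}\label{eq:far}
 2x^2S_rf(x)^p\le K\int_{(x,\infty)}t^\omega\min\{t/x,3\}\,d\xi(t)=Kx^\omega\bar g(x)^2+W(x),
\end{equation}
where
\[
 K=\frac38\,\frac{(3/2)^\omega}{(1+\omega)^2}\le\frac38,\qquad
 W(x)=K\int_{(x,\infty)}\bigl(t^\omega\min\{t/x,3\}-x^\omega\bigr)\,d\xi(t)\ge0.
\]

\emph{Step 3. Payment for the large radii.}
We have $\int_0^t\min\{t/x,3\}\,dx=(1+\log3)t$ and $\int t^{1+\omega}d\xi=(1+\omega)\int\bar g^2\,dm$. Hence
\[
 \int_0^\infty W(x)\,dx=K\bigl((1+\omega)(1+\log3)-1\bigr)\int\bar g^2\,dm.
\]
Using $(3/2)^\omega\le1+\omega/2$ and $\log3<1.1$, we bound the coefficient by
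\[
 \frac38\cdot\frac{1.1+2.65\omega+1.05\omega^2}{(1+\omega)^2}\le\frac38\cdot\frac43=\frac12.
\]
Together, \eqref{eq:near} and \eqref{eq:far} give
\[
 2x^2S_*f(x)^p\le x^\omega\Bigl(M_-F(x)^p+\max\bigl\{M_+F(x)^p,\tfrac38\bar g(x)^2\bigr\}\Bigr)+W(x).
\]
Integrating, and applying \eqref{eq:minus} and \eqref{eq:remainder}, we conclude that
\[
 2\int_0^\infty S_*f(x)^px^2\,dx\le2q^p\int F^p\,dm=2q^p\int_0^\infty f(s)^ps^2\,ds.\qedhere
\]
\end{proof}

\section{Finite martingales and radial averages}\label{sec:lower}

Far from the origin, a radial average is close to a convolution on the line. This allows us to reuse the examples of \cite{Mad}.

\begin{proposition}\label{prop:lower}
Let $d\ge2$ and $1<p<\infty$. Then $\norm{M_\nu}_{p,\rad}\ge p'$ for every rotation-invariant probability measure $\nu$ with $\nu(\{0\})=0$.
\end{proposition}

\begin{proof}
\emph{Step 1. Madrid's functions.}
Let $F\ge0$ be a nonzero function on the uniform probability space $\{0,\ldots,B-1\}^N$, with maximum $H$. Let $F_*$ be the maximum of its conditional expectations given the first $k$ coordinates, $0\le k\le N$. By \cite[Section~4]{Mad}, one can choose $B$, $N$, and $F$ so that $\E F_*^p/\E F^p$ is arbitrarily close to $q^p$.

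Fix these data and an integer $s\ge1$, and put $\tau_k=B^{-2sk}$. Steps 1--5 in the proof of \cite[Lemma~3.2]{Mad} produce one-periodic functions $h,Y_0,\ldots,Y_N$ with values in $[0,H]$, and a set $E\subset[0,1)$ with $|E|\le2NB^{1-s}$. They have the following properties.
\begin{enumerate}
\item[(a)] We have $\int_0^1h^p=\E F^p$ and $\int_0^1\max_kY_k^p=\E F_*^p$.
\item[(b)] If $t\in[0,1)\setminus E$ and $0\le k\le N$, then on $[t-B^s\tau_k,t+B^s\tau_k]$ the function $h$ agrees with a $\tau_k$-periodic function that has values in $[0,H]$ and mean $Y_k(t)$.
\end{enumerate}

\emph{Step 2. Convolution with the marginal.}
The first coordinate has an even density $\varphi\in L^1(\R)$ under $\nu$. Set
\[
 r_k=B^{s/2}\tau_k,\qquad C_kh(t)=\int h(t+r_ku)\varphi(u)\,du.
\]
Let $\varphi^{(s)}$ be obtained by averaging $\varphi$ over the cells of the grid $B^{-s/2}\mathbb Z$. As a function of $u$, the periodic function in (b), evaluated at $t+r_ku$, has period $B^{-s/2}$. Its integral against $\varphi^{(s)}$ is therefore $Y_k(t)$. For $t\in[0,1)\setminus E$, it follows that
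\[
 |C_kh(t)-Y_k(t)|\le H\norm{\varphi-\varphi^{(s)}}_1+H\int_{|u|>B^{s/2}}\varphi(u)\,du.
\]
The right-hand side and $|E|$ both tend to zero as $s\to\infty$. By (a), the ratio
\begin{equation}\label{eq:ratio}
 \int_0^1\max_k(C_kh)^p\,dt\Big/\int_0^1h^p\,dt
\end{equation}
can be made arbitrarily close to $q^p$. For fixed radii, this ratio is continuous in $h\in L^p(\R/\mathbb Z)$. We may therefore replace $h$ by a continuous nonnegative periodic function.

\emph{Step 3. Radial functions.}
Put $f_R(x)=h(|x|)\ind_{\{|x|<R\}}$. As $|x|\to\infty$,
\[
 |x+r_ky|-|x|-r_ky\cdot\frac x{|x|}\longrightarrow0,
\]
uniformly for $y$ in bounded sets. Since $h$ is bounded and uniformly continuous,
\[
 M_\nu f_R(x)\ge\max_kC_kh(|x|)-o(1)\qquad(R\to\infty),
\]
uniformly for $\sqrt R\le|x|\le R-\sqrt R$. For any bounded one-periodic function $G$, the mean of $G(|x|)$ over $B(0,R)$ tends to $\int_0^1G$. Hence $\liminf_{R\to\infty}\norm{M_\nu f_R}_p^p/\norm{f_R}_p^p$ is at least \eqref{eq:ratio}.
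\end{proof}

\section{Proofs of the main results}\label{sec:proof}

In each case the lower bound is Proposition~\ref{prop:lower}.

\subsection{Proof of Theorem \ref{thm:sphere}}
\begin{proof}
Let $f\ge0$ be radial on $\R^d=\R^3\times\R^{d-3}$. For fixed $x''$, the function $f(\cdot,x'')$ is radial on $\R^3$. Let $G(\cdot,x'')$ be its three-dimensional spherical maximal function. Proposition~\ref{prop:large} and Fubini's theorem give $\norm G_p\le p'\norm f_p$.

If $U$ is uniformly distributed on $O(d)$ and $\theta\in\mathbb S^2$, then $U(\theta,0)$ is uniformly distributed on $\mathbb S^{d-1}$. Since $f$ is radial,
\[
 f\bigl(x+rU(\theta,0)\bigr)=f\bigl(U^{-1}x+r(\theta,0)\bigr).
\]
Averaging in $\theta$ and $U$, we obtain
\[
 S_*f(x)\le\int_{O(d)}G(U^{-1}x)\,dU.
\]
Minkowski's inequality now gives $\norm{S_*f}_p\le p'\norm f_p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:kernels}}
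\begin{proof}
Every rotation-invariant $\nu$ is an average of uniform measures on spheres, so $M_\nu f\le S_*f$. For $p\ge2$, both statements thus follow from Theorem~\ref{thm:sphere}. For $p\le2$, the upper bound in Theorem~\ref{thm:main} is Proposition~\ref{prop:small}. Finally, a radially nonincreasing density is an average of uniform densities on balls, and in that case $M_\nu f\le\Mc f$.
\end{proof}

\section{Comparison with the unrestricted norm}

Combining Theorem~\ref{thm:main} with \cite[Proposition~1.5]{CHMNW}, we find that
\[
 \norm{\Mc}_{p,\rad}=\frac p{p-1}<\norm{\Mc}_{L^p(\R^d)\to L^p(\R^d)},
 \qquad d\ge3,\quad1<p<\infty.
\]
Although $\Mc$ commutes with rotations, no sequence of radial functions is extremizing for it in these dimensions. Our argument does not determine the unrestricted norm.

Two questions about radial functions also remain. The first is whether Theorem~\ref{thm:main} holds for $d=2$. The inequality in \eqref{eq:cap} is reversed in the plane, and the reduction to three dimensions is unavailable. The second is how far below $p=2$ Theorem~\ref{thm:sphere} extends. Some restriction is necessary, since $S_*$ is unbounded on radial functions for $p\le d/(d-1)$.

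\end{document}
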